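# The time constant of planar continuum percolation is continuously differentiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubin and Gorski proved that the time constant of supercritical continuum percolation is locally Lipschitz in the intensity. We prove that in the plane it is continuously differentiable, with strictly negative derivative, throughout the supercritical phase. In every dimension we prove a matching lower Lipschitz bound. The main step is a law of large numbers for the environment seen from a long planar geodesic.

## 1. Introduction

Let $X$ be a Poisson process of intensity $\lambda$ in $\mathbb R^d$, $d\ge2$. Join two points when their distance is at most $1$, and write $d_X$ for the graph distance. For $\lambda>\lambda_c$ there is a unique infinite cluster $C_\infty$. Let $\mathring x$ be the point of $C_\infty$ nearest to $x$, and put $D(x,y)=d_X(\mathring x,\mathring y)$. Yao, Chen and Guo [YCG] proved that $D(0,x)/|x|$ converges to a constant $\mu=\mu_\lambda\ge1$.

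**Previous results.** The best known regularity result is due to Dubin and Gorski [DG]: $\mu_\lambda$ is Lipschitz on $[\lambda_0,\infty)$ for each $\lambda_0>\lambda_c$. It is also non-increasing and tends to $1$ [DGM]. The lattice Lipschitz theorems are in [CD, CNN]. These results give differentiability only almost everywhere, and time constants can fail to be differentiable in a parameter [SZ]. The recent differentiability theorems [O, JRS] concern the dependence on the direction, for a fixed weight law on $\mathbb Z^2$.

**Theorem 1.** *If $d=2$, then $\lambda\mapsto\mu_\lambda$ is continuously differentiable on $(\lambda_c,\infty)$, and $\mu'_\lambda<0$ everywhere.*

**Theorem 2.** *For every $d\ge2$ and every compact interval $J\subset(\lambda_c,\infty)$ there is $c>0$ such that $\mu_\lambda-\mu_{\lambda'}\ge c(\lambda'-\lambda)$ for all $\lambda<\lambda'$ in $J$. Thus $\mu$ is locally bi-Lipschitz.*

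We do not prove differentiability for $d\ge3$.

Paths are self-avoiding, walks need not be, and $|\pi|$ is the number of edges of $\pi$. A *geodesic* is a path with fewest edges and, subject to that, least Euclidean length. Almost surely, distinct finite edge sets have distinct total lengths. So geodesics are unique, subpaths of geodesics are geodesics, and two geodesics meet in a common subpath or not at all.

Fix $J$ and an integer $\Lambda>\max_J\mu_\lambda$. For large integers $N$ put
$$U=B(0,N^{0.01}),\qquad V=B(Ne_1,N^{0.01}),\qquad T=T(X)=\min\{d_X(U,V),\Lambda N\}.$$
Let $\gamma=\gamma(X)=(\gamma_0,\dots,\gamma_T)$ be the geodesic from $U$ to $V$ if $T<\Lambda N$. Otherwise $\gamma$ is empty and sums along it are zero.

**Theorem 3.** *Let $d=2$, $r\in\mathbb N$ and $\lambda\in J$. Let $f(X;u,v)$ be bounded, measurable, translation invariant and symmetric in $u,v$. Suppose it depends on $X$ only within a fixed distance of $\{u,v\}$. Then there is a constant $\theta_f(\lambda)$ such that*
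$$\mathbb E_{\lambda'}\Big|\frac1N\sum_{i=0}^{T-r}f(X;\gamma_i,\gamma_{i+r})-\theta_f(\lambda)\Big|\to0\qquad\text{as }(N,\lambda')\to(\infty,\lambda),\ \lambda'\in J.$$

For example, the Euclidean length of $\gamma$ obeys a law of large numbers. Results of this type were known for exponential last-passage percolation [MSZ] and for dense families of lattice weight laws [B].

**Outline.** Section 4 shows that $\frac{d}{d\lambda}\mathbb E_\lambda T$ is essentially a sum of local terms along $\gamma$. This reduces Theorem 1 to Theorem 3. To prove Theorem 3, we plant the same unusually fast path beside two long geodesics. The BK inequality forces the two new geodesics to share a long segment, so their averages agree.

The local modifications go back to van den Berg and Kesten [BK]. Forcing geodesics through a favourable region is in the spirit of Gwynne and Miller [GM]. The use of record scales and lower tails in Section 5 follows Basu, Sidoravicius and Sly [BSS], though we prove what we need directly.

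## 2. Preliminaries

Sections 2 and 3 hold for all $d\ge2$. Estimates in Sections 2–4 are uniform in $\lambda\in J$. We write $X+x$ for $X\cup\{x\}$ and $|A|$ for Lebesgue measure. An event at scale $r$ holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(r^{-k})$ for every $k$.

We use the Mecke equation and the Harris inequality [LP], and the following standard tools.

- **BK inequality** [vdB]. For increasing events $A,A'$ in a bounded region, $\mathbb P(A\circ A')\le\mathbb P(A)\mathbb P(A')$. Here $A\circ A'$ means that $X$ has disjoint subsets belonging to $A$ and to $A'$.
- **Talagrand's inequality** [T]. Let $S$ be a function of independent coordinates. Suppose that for each $\omega$ there are weights $a_i\ge0$ with $\sum a_i^2\le\sigma^2$ and $S(\omega')\le S(\omega)+\sum_{\omega'_i\ne\omega_i}a_i$ for all $\omega'$. Then $\mathbb P(|S-\operatorname{med}S|\ge t)\le4e^{-t^2/4\sigma^2}$.
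- **Rosenthal's inequality.** For independent $\xi_i\ge0$, $\|\sum\xi_i\|_p\le C_p\big(\sum\mathbb E\xi_i+(\sum\mathbb E\xi_i^p)^{1/p}\big)$.

We also use three percolation estimates, valid for large $r,t,s$. They are [YCG, Lemmas 3.3, 3.4] and [P, Proposition 10.13]; see [DG, §3] for uniformity in $\lambda$.

- $\mathbb P(B(0,r)\cap C_\infty=\emptyset)\le e^{-cr^{d-1}}$.
- $\mathbb P(t\le d_{X\cup\{0,x\}}(0,x)<\infty)\le e^{-ct}$ for $t\ge C|x|$.
- If $\phi_s$ is increasing and $\log s\ll\phi_s\le s$, the graph in a cube of side $s$ has two components of diameter at least $\phi_s$ with probability at most $e^{-c\phi_s}$.

By union bounds, the following event $\mathcal R(r)$ holds w.o.p.: every point of $B(0,r)$ is within $\log^2r$ of $C_\infty$, every finite cluster meeting $B(0,r)$ has diameter less than $\log^2r$, and
$$D(x,y)\le C(|x-y|+\log^2r)\qquad\text{for all }x,y\in B(0,r).$$
In particular $\|D(0,x)\|_p\le C_p(1+|x|)$. We will often use the elementary implication
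$$|u-z|+|z-v|\le|u-v|+e\ \Longrightarrow\ \operatorname{dist}(z,[u,v])\le C\sqrt{e(|u-v|+e)}.\tag{1}$$

The next estimate is of a standard type (compare [A, dLV]). We prove it because we need uniformity in $\lambda$.

**Lemma 4.** *W.o.p., $|D(x,y)-\mu|x-y||\le r^{0.52}$ for all $x,y\in B(0,r)$.*

*Proof.* Let $|x|=r$ and $a=\log^3r$. Consider sequences from $0$ to $x$ with steps of length at most $1$. Charge $1$ for each term in $X$ and $a$ for each other term. Let $S\le a(r+2)$ be the least total charge.

An optimal sequence has at most two terms in each cube of a grid of side $1/d$. Talagrand's inequality, with weight $2a$ on the visited cubes, gives $|S-m(r)|\le r^{0.51}$ w.o.p. The median $m(r)$ does not depend on the direction of $x$.

On $\mathcal R(r^2)$ we have $D(0,x)\le S\le D(0,x)+C\log^5r$. For the first inequality, split an optimal sequence at its visits to $C_\infty$. A part that is not an edge of $C_\infty$ has $j\ge1$ terms outside $X$, and its other interior terms lie in at most $j+1$ finite clusters. The $D$-distance between its ends is therefore at most $Cj\log^2r\le aj$.

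A union bound over a net now shows that w.o.p. $|D(0,y)-m(r)|\le2r^{0.51}$ whenever $r-1\le|y|\le r$. It follows that $|m(2r)-2m(r)|\le Cr^{0.51}$. One direction is the triangle inequality. For the other, cut the geodesic realizing $D(0,2re_1)$ at its first exit from $B(0,r-1)$ and its last entry into $B(2re_1,r-1)$.

Since $2^{-j}m(2^jr)\to\mu r$, summation gives $|m(r)-\mu r|\le Cr^{0.51}$. Take a union bound over lattice pairs at distance at least $\sqrt r$, and use $\mathcal R(r^2)$ to pass to all pairs. ∎

For large dyadic $r$, put $\ell=\log^3r$. A dyadic cube of side $r$ is *regular* if the following hold in its $10r$-neighbourhood.

- **(R1)** Every unit ball contains at most $\ell$ points.
- **(R2)** Every path with $j\in[\ell,2\ell]$ edges has its ends within distance $(1-c_0)j$.
- **(R3)** Any two vertices $x,y$ whose clusters have diameter at least $\ell$ satisfy $d_X(x,y)\le C(|x-y|+\ell)$ and $|d_X(x,y)-\mu|x-y||\le Cr^{0.52}$.

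Regularity depends only on $X$ within distance $Cr$ of the cube, and it holds w.o.p. if $c_0$ is small. Only (R2) needs comment. The expected number of $j$-edge paths from a unit cube that advance by $(1-2c_0)j$ in a given direction is at most
$$\lambda\Big(\lambda e^2\int_{B(0,1)}e^{(z_1-1)/c_0}\,dz\Big)^j\le\lambda2^{-j},$$
and a finite net of directions suffices.

Let $\rho(z)$ be the least dyadic $r$, above a fixed large constant, such that all dyadic cubes of side at least $r$ containing $z$ are regular. If $\rho(z)\le w$, then (R1)–(R3) hold in $B(z,10w)$ with $r\asymp w$.

**Lemma 5.** *For every $k$, $\mathbb E\#\{i:\rho(\gamma_i)\ge w\}\le C_kNw^{-k}$.*

*Proof.* We use the lattice animal bound, as in [CNN, DG]. For independent Bernoulli variables of mean at most $q$ on $\mathbb Z^d$, the largest sum over a $*$-connected set of $m$ sites containing $0$ has expectation at most $Cmq^{1/d}$.

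To see this, put $b=\lceil q^{-1/d}\rceil$. If $m\le b$, sum over $[-m,m]^d$. Otherwise the set is covered by one of $e^{Cm/b}$ connected families of $Cm/b$ blocks of side $b$. The sum over each family has exponential moment at most $e^{Cm/b}$, and Jensen's inequality gives the bound. Splitting into residue classes extends it to finite-range dependence.

The geodesic, joined to $0$ by a segment, meets at most $C(1+N/r)$ cubes of side $r$. It has at most $Cr^d$ vertices in each. So the expected number of its vertices in irregular $r$-cubes is $O(Nr^{-k})$. Sum over dyadic $r\ge w/2$. ∎

## 3. Shortcuts and the proof of Theorem 2

Put $g(x)=T(X)-T(X+x)\ge0$. Since $T$ is bounded and depends on a bounded region, Russo's formula [LP, Chapter 19] gives
$$-\frac d{d\lambda}\mathbb E_\lambda T=\mathbb E_\lambda\int g(x)\,dx.\tag{2}$$
Let $z(x)$ be a vertex of $\gamma$ nearest to $x$. Define
$$\mathcal I=\{x:\gamma(X+x)\ne\gamma(X)\},\qquad \mathcal I_w=\{x\in\mathcal I:w/2\le|x-z(x)|\le3w\},$$
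$$\mathcal N_K=\{y\in X:d_X(U,y)+d_X(y,V)\le T+K\}.$$
The last two sets are empty by convention if $\gamma$ is empty. A point $x\notin X$ lies in $\mathcal I$ exactly when $x\in\gamma(X+x)$, and $g$ vanishes off $\mathcal I$.

Fix $K$. By Lemma 4 and (1), the following hold w.o.p. at scale $N$:
$$\begin{gathered}|T-\mu N|\le CN^{0.52},\qquad g\le CN^{0.52},\qquad\rho\le N\text{ on }\gamma,\\ \mathcal I\cup\mathcal N_K\text{ lies within }N^{0.77}\text{ of }[0,Ne_1]\text{ and within }N^{0.77}\text{ of }\gamma.\end{gathered}\tag{3}$$
Failure of (3) contributes $o(1)$ to the expectations below.

**Lemma 6.** *For $w_0(K)\le w\le N$,*

(a) $\mathbb E\#\{i:\rho(\gamma_i)\le w\}\le(\log w)^C\,\mathbb E|\{g>0\}|$;

(b) $\mathbb E\#\{y\in\mathcal N_K:\rho(z(y))\le w\le|y-z(y)|<2w\}\le(\log w)^{C_K}\,\mathbb E|\mathcal I_w|$.

*Proof.* In (a) take $K=0$. Choose an integer $k$ with $c_0k\ge K+2$, and put $m=k-K-2$. Each counted vertex $y$ lies on a walk from $U$ to $V$ of length at most $T+K$, made of two shortest paths. By (R2), within $2\ell$ steps of $y$ this walk has a $k$-edge stretch whose ends are at distance at most $m$.

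Insert $m$ almost equally spaced points $x_1,\dots,x_m$ between these ends. The resulting walk has length at most $T-1$. The admissible tuples have measure at least $c_K$. By (R1), each tuple arises from at most $C\ell^{d+1}$ vertices $y$.

Add the points one at a time. Let $j$ be the first step at which $T$ decreases in case (a), or at which $\gamma$ changes in case (b). Write $\mathcal J$ for $\{g>0\}$ or $\mathcal I_w$ respectively, and $X'=X+x_1+\dots+x_{j-1}$. Then $x_j\in\mathcal J(X')$. The ball $B(x_j,k)$ contains the whole tuple and at most $C_K\ell$ points of $X'$.

Integrate out $x_{j+1},\dots,x_m$ and apply the Mecke equation to $x_1,\dots,x_{j-1}$. The expected measure of the set of tuples is at most $\sum_{j\le m}C_K\ell^{j-1}\mathbb E|\mathcal J(X)|$. ∎

*Proof of Theorem 2.* By Lemma 5 and (3), the left side of (a) is at least $N/4$ for a large fixed $w$. Since $g$ is integer valued,
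$$\mathbb E_\lambda\int g\ge cN.\tag{4}$$
Integrate (2), divide by $N$ and let $N\to\infty$. ∎

## 4. The derivative is local

From now on $d=2$.

**Lemma 7.** *For $w_0\le w\le N^{0.8}$, $\mathbb E|\mathcal I_w|\le CNw^{-0.09}$.*

*Proof.* Cut $\gamma$ into pieces of $r=\lceil w^{1.2}\rceil$ edges, the last possibly shorter. Replace a piece by its chord if the two are within Hausdorff distance $w/20$. Then round all vertices to $\mathbb Z^2$. The resulting polygonal line $\Gamma$ depends only on $\gamma$, and is within Hausdorff distance $w/10$ of it.

By (R3) and (1), a piece whose first vertex has $\rho\le r$ is within Hausdorff distance $Cr^{0.76}\le w/20$ of its chord. So by Lemma 5, the number $j(\Gamma)$ of sides has mean at most $CN/r$. There are at most $CN^2(Cr^2)^j$ possible lines with $j$ sides. Hence $h(\Gamma)=C\log N+Cj(\Gamma)\log w$ satisfies
$$\sum_\Gamma e^{-h(\Gamma)}\le1,\qquad\mathbb Eh(\Gamma(X))\le CNw^{-1.2}\log w.$$

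Let $A_\Gamma=\{x:w/4\le\operatorname{dist}(x,\Gamma)\le4w\}$, empty if $\gamma$ is empty. This set has area at most $CNw$, contains $\mathcal I_w$, and is disjoint from $\gamma$. Because of this disjointness,
$$x\in A_{\Gamma(X+x)}\iff x\in A_{\Gamma(X)}\setminus\mathcal I.$$
Put $S_\Gamma=\lambda|A_\Gamma|-\#(X\cap A_\Gamma)$. The Mecke equation gives
$$\mathbb ES_{\Gamma(X)}=\lambda\,\mathbb E|A_{\Gamma(X)}\cap\mathcal I|\ge\lambda\,\mathbb E|\mathcal I_w|.$$

For fixed $\Gamma$ and $t>0$, we have $\mathbb Ee^{tS_\Gamma}\le e^{CNwt^2}$. Sum this against $e^{-h(\Gamma)}$ and apply Jensen's inequality to get
$$t\,\mathbb ES_{\Gamma(X)}\le\mathbb Eh(\Gamma(X))+CNwt^2.$$
Optimizing over $t$ yields $\mathbb ES_{\Gamma(X)}\le CNw^{-0.1}\sqrt{\log w}$. ∎

Put $\rho^*(x)=\max\{|x-z(x)|,\rho(z(x))\}$, with $\rho^*=\infty$ if $\gamma$ is empty.

**Corollary 8.** *For fixed $K$ and large fixed $w$,*
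$$\mathbb E\#\{y\in\mathcal N_K:\rho^*(y)\ge w\}+\mathbb E\int_{\rho^*\ge w}g\le C_KNw^{-0.08}+o(N).$$

*Proof.* Work on (3), and sum over dyadic ranges $v\le\rho^*<2v$ with $w/2\le v\le N$.

Consider first the vertices $y$. Those with $\rho(z(y))\ge v$ contribute $O(N/v)$, by Lemma 5 and (R1). The others occur only if $v\le N^{0.8}$, and are covered by Lemmas 6(b) and 7. In the same way, the part of $\mathcal I$ in this range has expected area at most $CNv^{-0.09}$.

Points $x$ within $2N^{0.01}$ of $0$ or $Ne_1$ contribute $O(N^{0.54})$ in total to the integral. For any other $x\in\mathcal I$, its two neighbours on $\gamma(X+x)$ are joined in $X$ to $U$ and $V$ respectively. Thus (R3) applies to them and gives $g(x)\le C\log^3v$. ∎

Let $K\ge1$. An index $i$ is *forward $(K,s)$-loose* if some walk from $\gamma_i$ to $V$ of length at most $T-i+K$ avoids every $\gamma_j$ with $i+K\le j\le i+s$. Define backward looseness symmetrically, and call $i$ *loose* if either holds.

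**Lemma 9.** *For each $K$,*
$$\lim_{s\to\infty}\limsup_{N\to\infty}\sup_{\lambda\in J}\frac1N\mathbb E\#\{(K,s)\text{-loose indices}\}=0.$$

*Proof.* By symmetry it suffices to treat forward looseness. Call $j$ a *cut* if every walk from $U$ to $V$ of length at most $T+K$ visits $\gamma_j$. Fix a large $w$. Call $j$ *thin* if $\rho(\gamma_j)\le w$ and every $y\in\mathcal N_K$ with $d_X(U,y)=j$ has $\rho^*(y)<w$. By Lemma 5 and Corollary 8, the expected number of indices that are not thin is at most $C_KNw^{-0.08}+o(N)$.

Let $j$ be thin. Each such $y$ has $d_X(y,z(y))\le Cw$. So the index of $z(y)$ is within $Cw$ of $j$, and $y\in B(\gamma_j,C_1w)$. Delete all points of this ball that are not on $\gamma$. The geodesic is unchanged. Moreover $j$ becomes a cut, since every walk in question contains a vertex $y\in\mathcal N_K$ with $d_X(U,y)=j$.

By (R3), every deleted point connected to $\gamma$ was within graph distance $C_2w$ of $\gamma_j$. It was therefore at graph distance at least $T-j-C_2w$ from $V$. Put $t=\lceil C_2w\rceil+K+1$. A walk witnessing that $j+t$ is forward loose then survives the deletion. In that case the new configuration belongs to
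$$\mathcal C_j=\{j\text{ is a cut, and there is no cut in }[j+t+K,\,j+t+s]\}.$$
Applying the Mecke equation to the deleted points, and summing over their number, gives
$$\mathbb P(j\text{ is thin and }j+t\text{ is forward loose})\le e^{\lambda|B(0,C_1w)|}\,\mathbb P(\mathcal C_j).$$
Among any $s$ consecutive indices, $\mathcal C_j$ holds for at most $t+K$. Sum over $j$, and let $N$, $s$, $w$ tend to infinity in this order. ∎

Define
$$\Phi_r(X;u,v)=\mathbf 1\{d_X(u,v)=r\}\,\frac1r\int\big(r-d_{X+x}(u,v)\big)\,dx.$$
This function satisfies the hypotheses of Theorem 3.

**Lemma 10.**
$$\lim_{r\to\infty}\limsup_{N\to\infty}\sup_{\lambda\in J}\frac1N\mathbb E\Big|\int g-\sum_{i=0}^{T-r}\Phi_r(X;\gamma_i,\gamma_{i+r})\Big|=0.$$

*Proof.* The quantities $g_{a,b}(x)=b-a-d_{X+x}(\gamma_a,\gamma_b)$ are nonnegative, superadditive in the interval $[a,b]$, and at most $g(x)$. Summing over each residue class modulo $r$ gives $r^{-1}\sum_jg_{j,j+r}\le g$.

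For the converse, fix $w$. Let $x\in\mathcal I$ have $\rho^*(x)<w$ and $z(x)=\gamma_i$, and discard points near $0$ and $Ne_1$ as before. By (R3), the neighbours of $x$ on $\gamma(X+x)$ are within $d_X$-distance $K_0=\lceil Cw\rceil$ of $\gamma_i$. Put $K=2K_0+1$ and suppose that $i$ is not $(K,s)$-loose.

Go from $\gamma_i$ to the successor of $x$ by a shortest path in $X$, and then follow $\gamma(X+x)$. This walk has length at most $T-i+2K_0$, so it visits some $\gamma_b$ with $i+K\le b\le i+s$. It cannot do so in its first $K_0$ steps. Hence $\gamma(X+x)$ visits $\gamma_b$ after $x$. Likewise it visits some $\gamma_a$ with $i-s\le a<i$ before $x$. Therefore $g(x)=g_{a,b}(x)$.

If also $r\le i\le T-r$, it follows that
$$r^{-1}\sum_jg_{j,j+r}(x)\ge(1-2s/r)\,g(x).$$
Each index $i$ accounts for at most $Cw^2\log^3w$ of the integral of $g$ over the points under consideration. Apply Corollary 8 and Lemma 9, letting $N,r,s,w\to\infty$ in this order. ∎

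*Proof of Theorem 1, given Theorem 3.* Put $u_N(\lambda)=N^{-1}\mathbb E_\lambda\int g$. By Lemma 10 and Theorem 3, the finite limit $u(\lambda)=\lim_r\theta_{\Phi_r}(\lambda)$ exists, and $u_N(\lambda')\to u(\lambda)$ as $(N,\lambda')\to(\infty,\lambda)$. This holds for every $\lambda\in J$, so $u$ is continuous and $u_N\to u$ uniformly on $J$. Integrating (2) gives
$$\mu_\lambda-\mu_{\lambda'}=\int_\lambda^{\lambda'}u.$$
Hence $\mu'=-u$, which is negative by (4). ∎

## 5. Scales at which fluctuations are controlled

Fix $\lambda\in J$, write $\mu=\mu_\lambda$, and fix $p\ge10^4$. Let $q(n)=\|D(0,ne_1)-\mu n\|_p$. For large $n$,
$$cn^{0.115}\le q(n)\le C_pn^{0.52}.$$
The upper bound follows from Lemma 4. The lower bound is the Newman–Piza argument [NP]. Let $A$ be the $N^{0.77}$-neighbourhood of $[0,Ne_1]$. The Mecke equation, (3) and (4) give
$$-\operatorname{Cov}\big(T,\#(X\cap A)\big)=\lambda\,\mathbb E\int_Ag\ge cN.$$
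So $\operatorname{Var}T\ge cN^{0.23}$ by Cauchy–Schwarz, while $|T-D(0,Ne_1)|\le CN^{0.01}$ w.o.p.

Put $\phi(t)=\max(t^{0.1},t^{0.55})$. Call $n$ a *peak* if $q(m)\le q(n)\phi(m/n)$ for all integers $m\ge1$. There are infinitely many peaks. Indeed, choose a large $n_1$ at which $q(m)m^{-0.1}$ sets a record, and then choose $n\ge n_1$ maximizing $q(m)m^{-0.55}$ over $m\ge n_1$.

From now on $n$ is a large peak. Set $\mathcal R=\mathcal R(n^3)$ and
$$Q=q(n),\qquad W=\sqrt{nQ},\qquad\mathcal W(H)=[-Hn,Hn]\times[-HW,HW],$$
$$Z(x,y)=\frac{D(x,y)-\mu|x-y|}{Q},\qquad\kappa(v)=|v|-v_1.$$
Then $\log^3n\ll Q\ll W\ll n$. By rotation invariance,
$$\|Z(x,y)\|_p\le C\phi(u)\qquad\text{if }|x-y|\le un\text{ and }u\ge1/n.\tag{5}$$
We have $\kappa(v)\ge v_2^2/(2|v|)$, and $\kappa(v)\le v_2^2/(2v_1)$ if $v_1>0$. The function
$$Y(x,y)=D(x,y)-\mu(y-x)_1=\mu\kappa(y-x)+QZ(x,y)$$
satisfies the triangle inequality and is additive along geodesics.

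Let $M(H,\eta)$ be the supremum of $|Z(x,y)|$ over $x,y\in\mathcal W(H)$ with $|x-y|\le\eta n$. Put $\psi(\eta)=\max(\eta^{0.05},\eta^{0.55})$.

**Lemma 11.** (a) *For $2\le H\le2n$ and $\eta\ge1/n$, $\ \|M(H,\eta)\mathbf 1_{\mathcal R}\|_p\le CH^{12/p}\psi(\eta)$.*

(b) *Suppose that $Z(0,t_nne_1)^-\to0$ in probability whenever $t_n$ is bounded away from $0$ and $\infty$. Then $\sup_{x,y\in\mathcal W(H)}Z(x,y)^-\to0$ in probability for each fixed $H$.*

*Proof.* For dyadic $u\ge1/(2n)$ put $\epsilon_u=10^{-3}H^{-2}\min(u,1)^3$. The grids $\mathbb G_u=\epsilon_u(n\mathbb Z\times W\mathbb Z)$ are nested. Let $Z_u$ be the maximum of $|Z|$ over pairs in $\mathbb G_u\cap\mathcal W(4H)$ at distance at most $8un$. There are at most $C(H/\epsilon_u)^4$ pairs, so (5) gives $\|Z_u\|_p\le CH^{12/p}\psi(u)$.

When $v_1\ge-|v|/2$, we have $|\partial_2\kappa|\le|v_2|/|v|$ and $|\partial_1\kappa|\le2v_2^2/|v|^2$. Hence, if $v_1\ge0$, $|v|\ge un$, $|v_2|\le8HW$ and $v'-v\in\mathcal W(10\epsilon_u)$, then
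$$|\kappa(v')-\kappa(v)|\le C\min(u,1)\,Q.\tag{6}$$

Take a pair $x,y$ as in the definition of $M$, with $x_1\le y_1$. Cut $[x,y]$ at the points at distance $2^{-j}|x-y|\ge1$ from either end, $j\ge1$. If such a point is at distance in $[un,2un)$ from the nearer end, round it to $\mathbb G_u$. Use the triangle inequality for $Y$, the additivity of $\kappa$ along the segment, and (6). On $\mathcal R$ this gives
$$Z(x,y)\le C\sum_{u\le\eta}\big(Z_u+\min(u,1)\big)+Cn^{-0.05},$$
where the last term covers the end pieces of bounded length. This proves (a) for the positive part.

For the negative part, suppose $un\le|x-y|$. Prolong the segment by $un$ at both ends, and round the new ends to $x',y'\in\mathbb G_u$. Then
$$Z(x,y)\ge Z(x',y')-Z(x',x)-Z(y,y')-C\min(u,1).\tag{7}$$
Choose $u$ with $un\le|x-y|<2un$. Bound the first term by $Z_u$, and the next two by the estimate for the positive part in $\mathcal W(4H)$. Pairs at distance less than $1$ are covered by $\mathcal R$. This proves (a).

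For (b), fix a small $u$. Pairs at distance less than $un$, and the two middle terms of (7), are controlled by $M(4H,2u)$. The number of possible pairs $(x',y')$ is bounded independently of $n$. Let $n\to\infty$ and then $u\to0$. ∎

**Lemma 12.** *There is $\delta>0$ such that, for infinitely many peaks $n$, some $t_n\in[\delta,1/\delta]$ satisfies*
$$\mathbb P\big(Z(0,t_nne_1)\le-\delta\big)\ge\delta.$$

*Proof.* Suppose not. Then the hypothesis of Lemma 11(b) holds. We show that $Z(0,ne_1)\to0$ in $L^p$, which is impossible because its norm is $1$.

On $\mathcal R$, membership of $C_\infty$ is decided locally. So for $|x-y|\asymp n$, $D(x,y)$ agrees w.o.p. with a function of $X\cap B(x,C|x-y|)$ that is bounded by $C|x-y|$. Up to this negligible error, the variables attached to consecutive equal intervals of a line split into boundedly many independent families.

*Step 1: $Z(0,t_nne_1)^+\to0$ in probability whenever $t_n$ is bounded away from $0$ and $\infty$.*

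Otherwise, along a subsequence, $t_n\in[\delta,1/\delta]$ and $\mathbb P(Z(0,t_nne_1)\ge\delta)\ge\delta$ for some $\delta>0$. Take $L$ large, and then let $n\to\infty$. By (5) and Lemma 11, with probability at least $1/2$ the event $\mathcal R$ holds and
$$Z(0,Lne_1)\le L^{0.56},\qquad M(2L,2L^{-0.1})\le L^{-0.001},\qquad Z\ge-o(1)\text{ on }\mathcal W(2L).$$
In particular $Y\ge\mu\kappa-o(Q)$ in this window. The geodesic realizing $D(0,Lne_1)$ stays in $\mathcal W(3L/2)$, since splitting it at a first exit would make its total $Y$ too large.

Put $k=\lceil\log^2L\rceil$. Cut the geodesic at its first crossings of the lines $x_1\in kt_nn\mathbb Z$. One complete piece has $Y\le L^{-0.4}Q$, and then all its subpaths have $Y\le2L^{-0.4}Q$. By the lower bound on $\kappa$, this piece stays within $L^{-0.19}W$ of a horizontal line whose height lies in $L^{-1}W\mathbb Z$.

Divide the corresponding segment of that line into $k$ intervals $[a,b]$ of length $t_nn$. Let $a',b'$ be the first vertices of the geodesic with abscissae at least $a_1+L^{-0.1}n$ and $b_1-L^{-0.1}n$. Then
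$$Z(a,b)\le\frac{Y(a,a')+Y(a',b')+Y(b',b)}Q\le CL^{-0.28}+2L^{-0.001}+2L^{-0.4}<\delta$$
for all $k$ intervals. There are $O(L^3)$ possible segments. For each, this has probability at most $(1-\delta)^{ck}+o(1)$. The total is less than $1/2$ for large $L$, a contradiction.

*Step 2: the positive part tends to zero in $L^p$.*

Divide $[0,ne_1]$ into $m$ equal intervals, with variables $Z_1,\dots,Z_m$. Then $Z(0,ne_1)\le\sum Z_i^+$ and $\|Z_i\|_p\le Cm^{-0.1}$. By Step 1, $\mathbb EZ_i^+\to0$. Rosenthal's inequality gives $\limsup_n\|Z(0,ne_1)^+\|_p\le Cm^{1/p-0.1}$. Let $m\to\infty$.

*Step 3: the negative part tends to zero in $L^p$.*

Suppose that $\mathcal R$ holds and $Z(0,ne_1)<-t$, where $C\le t\le n$. The geodesic has at most $\mu n$ edges. If it leaves $\mathcal W(t)$, its first vertex $z$ outside has $\kappa(z)\ge ct^2Q$. Splitting at $z$ shows that $M(2t,3\mu)\ge ct^2$.

If it stays in $\mathcal W(t)$, it contains two vertex-disjoint subpaths, each shorter by at least $tQ/3$ than $\mu$ times its displacement. To find them, cut at the first vertex where the initial segment has this property. Lemma 11(a) and the BK inequality now give
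$$\mathbb P(Z(0,ne_1)<-t)\le Ct^{24-2p}+C\,\mathbb P(\mathcal R^c).$$
Since $Z(0,ne_1)^-\le n$, the variables $(Z(0,ne_1)^-)^p$ are uniformly integrable. They tend to zero in probability, hence in mean. ∎

## 6. Planting a fast path

Take $L$ large, depending on $p$ and $\delta$. Then take $n$ large among the peaks of Lemma 12. Constants below do not depend on $L$ or $n$. Put
$$R=L^{1.2},\qquad\Delta=L^{0.7}Q,\qquad\mathcal W^*=\mathcal W(4R),\qquad\mathcal B=\mathcal W(2L+1).$$
For a path $\pi$ from $u$ to $v$, define its *gain* and *advantage* by
$$\operatorname{gain}\pi=\mu|v-u|-|\pi|,\qquad\operatorname{adv}\pi=\mu(v-u)_1-|\pi|\le\operatorname{gain}\pi.$$

We use two increasing events.

- $F$: some path with both ends in $\mathcal W^*$ has gain greater than $\Delta$.
- $\mathcal U$: for all $x,y\in\mathcal W^*$, some path from $B(x,\log^3n)$ to $B(y,\log^3n)$ has at most $\mu|x-y|+\Delta$ edges.

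Since $\psi(12R)\le CL^{0.66}$, Lemma 11(a) gives
$$\mathbb P(F)+\mathbb P(\mathcal U^c)\le L^{-p/40}.\tag{8}$$

A vertex is *long* if its cluster has diameter at least $\log^3n$. A configuration is *tame* if any two long vertices $x,y\in\mathcal W^*$ are at graph distance at most $\mu|x-y|+2\Delta$. Configurations in $\mathcal U\cap\mathcal R$ are tame. Both $F$ and tameness depend only on $X\cap B(0,CRn)$, with $C$ depending only on $\mu$.

### The planted law

A *broken path* is an ordered pair of paths $(\pi,\pi')$. If $\pi$ ends at $v$ and $\pi'$ starts at $u'$, its advantage is
$$\operatorname{adv}\pi+\operatorname{adv}\pi'-\mu\kappa(u'-v).$$
Thus the jump costs $\mu$ times its length. An ordinary path is a special case.

Let $k_0=\lceil2\log_2L\rceil$. For $0\le k\le k_0$ put
$$\mathcal B_k=\mathcal W\big((2-k/k_0)L\big),\qquad h_k=2(k+1)L^{0.9}Q.$$
Let $A_k$ be the increasing event that $\mathcal B_k$ contains a broken path of advantage at least $h_k$. These events decrease with $k$, and $\mathbb P(A_0)\le\mathbb P(F)\le1/200$.

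We also have $\mathbb P(A_{k_0})\ge e^{-CL}$. Indeed, by the first-exit argument in Step 3 above, there is a fixed $H$ such that the geodesic in Lemma 12 has $Z\le-\delta$ and stays in $\mathcal W(H)$ with probability at least $\delta/2$. So the following increasing event has probability at least $\delta/3$: a path in $\mathcal W(H)$ joins the $\log^3n$-neighbourhoods of $0$ and $t_nne_1$ with at most $\mu t_nn-\delta Q$ edges. Apply the Harris inequality to $\lfloor\delta L/2\rfloor$ consecutive translates. On $\mathcal R$, the paths can be joined with $O(\log^3n)$ edges per junction. This yields a path in $\mathcal W(L)$ of advantage at least $\delta^2LQ/4\ge h_{k_0}$.

Consequently there is $k<k_0$ with
$$\mathbb P(A_{k+1})\ge100\,\mathbb P(A_k)^2.\tag{9}$$
Otherwise iteration would give $100\,\mathbb P(A_{k_0})\le2^{-2^{k_0}}\le2^{-L^2}$.

Fix this $k$ and write $A=A_{k+1}$. Let $\nu$ be the law of $X\cap\mathcal B$ given $A$. Its density with respect to the Poisson law is at most $e^{CL}$. A geodesic of a configuration $\omega\subset\mathcal B$ is *fast* if it lies in $\mathcal B_k$ and has advantage at least $h_k+L^{0.9}Q$.

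**Lemma 13.** *There is $\eta=\eta(L)\in(0,1)$ such that, with $\nu$-probability at least $0.98$, any two fast geodesics share a subpath of at least $\eta n$ edges.*

*Proof.* By BK and (9), $\nu(A_k\circ A_k)\le0.01$. By Lemma 11(a) we can choose $\eta$ so that, except with $\nu$-probability $0.01$, every path in $\mathcal B_0$ with gain greater than $Q$ has at least $\eta n$ edges.

Let $\sigma,\sigma'$ be fast, with intersection $\tau$. Suppose that $\tau$ is empty or has gain at most $Q$. Then $\sigma\setminus\tau$ is a broken path of advantage at least $\operatorname{adv}\sigma-Q-2\mu\ge h_k$. It is disjoint from $\sigma'$, so $A_k\circ A_k$ occurs. ∎

### The effect of planting

Write $X^\omega=(X\setminus\mathcal B)\cup\omega$. Say that $\omega\in A$ *fits* $X$ if $X^\omega$ is tame and $X^\omega\notin A\circ F$. The origin is *good* for $X$ if $X$ is tame, $X\notin F$, and $\nu(\omega\text{ fits }X)\ge0.99$.

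For independent $X$ and $\omega\sim\nu$, the configuration $X^\omega$ has law $\mathbb P(\cdot\mid A)$. The Harris and BK inequalities give
$$\mathbb P(\text{not tame}\mid A)\le\mathbb P(\mathcal U^c)+e^{CL}\mathbb P(\mathcal R^c),\qquad\mathbb P(A\circ F\mid A)\le\mathbb P(F).$$
By (8) and Markov's inequality,
$$\mathbb P_{\lambda'}(F)\le\mathbb P_{\lambda'}(0\text{ is not good})<L^{-p/50}\tag{10}$$
for $\lambda'=\lambda$. Goodness depends only on $X\cap B(0,CRn)$. So (10) also holds for $\lambda'$ close to $\lambda$, with $\mu,n,\nu$ held fixed.

Translate these definitions to each point $\mathbf c$ of $\mathbb L=n\mathbb Z\times W\mathbb Z$, and write $X^{\mathbf c,\omega}$ for the configuration planted there. Call $\mathbf c$ an *anchor* for the index $i$ if:

- $\mathbf c$ is good and is at distance at least $10Rn$ from $U\cup V$;
- $\gamma_i\in\mathbf c+\mathcal W(1)$;
- $\gamma$ has vertices $z^-$ before $\gamma_i$ and $z^+$ after it, with $z^\pm\in\mathbf c\pm Rne_1+\mathcal W(2L)$.

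Put $K_0=\lceil10\mu Ln\rceil$ and $K=2K_0+1$.

**Lemma 14.** *Suppose that $\mathbf c$ is an anchor for $i$, that $i$ is not $(K,s)$-loose, and that $\omega$ fits at $\mathbf c$. Let $\gamma'=\gamma(X^{\mathbf c,\omega})$. Then:*

(a) *$\gamma'$ contains the translate $\sigma$ by $\mathbf c$ of a fast geodesic of $\omega$.*

(b) *For some $b\in[i+K,i+s]$, $\gamma'$ reaches $\gamma_b$ after $\sigma$ and within $s+K$ steps of the start of $\sigma$. From $\gamma_b$ onwards it coincides with $\gamma$ and avoids $\mathbf c+\mathcal W(3L)$.*

*Proof.* Translate so that $\mathbf c=0$. For $x\in\mathcal W(3L)$,
$$\kappa(x-z^-)+\kappa(z^+-x)\le C\frac{L^2W^2}{Rn}=CL^{0.8}Q.\tag{11}$$
By tameness, every long vertex of $X$ in $\mathcal W(3L)$ is within graph distance $K_0$ of $\gamma_i$. Hence $\gamma$ avoids $\mathcal W(3L)$ before $z^-$, after $z^+$, and after time $i+K_0$. In particular $z^\pm$ remain long in $X^\omega$.

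*The distance decreases.* Choose a broken path in $\omega$ witnessing $A$, with vertex set $\Pi\subset\mathcal B_{k+1}$. Travel from $z^-$ along its two pieces to $z^+$, using tameness of $X^\omega$ for the three connections. A piece of diameter less than $\log^3n$ can be skipped at cost $O(\log^3n)$. By (11),
$$d_{X^\omega}(z^-,z^+)\le\mu(z^+-z^-)_1-h_{k+1}+CL^{0.8}Q.$$
Since $X\notin F$, we have $d_X(z^-,z^+)\ge\mu(z^+-z^-)_1-\Delta$. Therefore
$$|\gamma'|\le T-h_{k+1}+CL^{0.8}Q<T.\tag{12}$$

*The improvement is made near $\mathcal B$.* By (12), $\gamma'$ visits $\mathcal B$. Let $x$ be the vertex just before its first visit, and $y$ the vertex just after its last. The parts of $\gamma'$ up to $x$ and from $y$ lie in $X$, so $x$ and $y$ are long in $X$. By tameness and (11), the total length of these two parts is at least
$$\begin{aligned}d_X(U,x)+d_X(y,V)&\ge d_X(U,z^+)-d_X(x,z^+)+d_X(z^-,V)-d_X(z^-,y)\\&=T+d_X(z^-,z^+)-d_X(x,z^+)-d_X(z^-,y)\\&\ge T-\mu(y-x)_1-CL^{0.8}Q.\end{aligned}$$
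Together with (12), this gives $\operatorname{adv}\gamma'[x,y]\ge h_{k+1}-CL^{0.8}Q$.

Since $X^\omega\notin A\circ F$, every path of $X^\omega$ that avoids $\Pi$ and has its ends in $\mathcal W^*$ has gain at most $\Delta$. So $\gamma'[x,y]$ meets $\Pi$. Let $\sigma$ be its part between the first and last visits to $\Pi$. Each discarded end has advantage at most $\Delta+\mu$. Hence
$$\operatorname{adv}\sigma\ge h_{k+1}-CL^{0.8}Q\ge h_k+L^{0.9}Q.$$

*The path $\sigma$ stays in $\mathcal B_k$.* Suppose it leaves $\mathcal B_k$ between consecutive visits $u,v$ to $\Pi$, and let $z$ be its first vertex outside after $u$. The gain bound on both sides of $z$, and tameness of $X^\omega$, give
$$|u-z|+|z-v|\le|u-v|+5\Delta.$$
By (1), $z$ is within $C\sqrt{\Delta Ln}=CL^{0.85}W$ of $[u,v]\subset\mathcal B_{k+1}$. But $\mathcal B_{k+1}$ is at distance $LW/k_0$ from the complement of $\mathcal B_k$, a contradiction. Thus $\sigma$ is a geodesic of $X^\omega$ contained in $\omega\cap\mathcal B_k$. This proves (a).

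*The geodesics merge.* Go from $\gamma_i$ to $y$ in at most $K_0$ steps in $X$, and then follow $\gamma'$. Since $d_X(U,x)\ge i-K_0$, this walk has length at most $T-i+2K_0$. As $i$ is not loose, the walk visits some $\gamma_b$ with $i+K\le b\le i+s$, necessarily after $y$.

The parts of $\gamma$ and $\gamma'$ from $\gamma_b$ onwards both avoid $\mathcal B$. They are therefore present in both configurations, and coincide by uniqueness of geodesics. Finally,
$$|\gamma'[x,\gamma_b]|\le T-(i-K_0)-(T-b)\le s+K_0.$$
This proves (b). ∎

### Anchors are abundant

**Lemma 15.** *There is $C$, depending only on $\mu$, with the following property. Let $\varepsilon$ be small, let $p\ge C/\varepsilon$, and take $L$ and then $n$ large. With probability tending to $1$ as $(N,\lambda')\to(\infty,\lambda)$, all but $C\varepsilon N$ vertices of $\gamma$ lie in disjoint pieces of at most $2\mu Rn$ vertices whose first indices have distinct anchors.*

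*Proof.* Cut $\gamma$ into $m$ vertex-disjoint pieces, starting from $y_0=\gamma_0$. Piece $j$ starts at $y_j$. It stops at the first vertex where its gain exceeds $\Delta$, or its displacement leaves $[-Rn,Rn]\times[-LW,LW]$, or $\gamma$ ends. The next vertex is $y_{j+1}$, and we set $y_m=\gamma_T$. Clearly $m\ge(1-\varepsilon)N/(Rn)$.

Let $\mathbf c_j\in\mathbb L$ be nearest to $y_j$. Given $m$, there are at most $NL^{3m}$ possible sequences $(\mathbf c_j)_{j<m}$.

*Most pieces move forward.* Pieces stopped by their gain are disjoint witnesses of the corresponding translates of $F$. By BK and (10), the probability that there are at least $\varepsilon m$ of them is at most
$$\sum_{m\ge N/(2Rn)}N\big(2L^{3-p\varepsilon/50}\big)^m\to0.$$

Put $v_j=y_{j+1}-y_j$. The part of $\gamma$ from $y_j$ to $y_{j+1}$ has at least $\mu|v_j|-2\Delta$ edges. By (3) and the continuity of the time constant [DG], $T=\mu N+o(N)$ with probability tending to $1$. Hence
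$$\mu\sum_j\kappa(v_j)\le2\Delta m+o(N)\le3\Delta m.$$
A piece leaving its rectangle through the top, bottom or left has $\kappa(v_j)\ge L^{0.8}Q/5$. There are at most $15L^{-0.1}m$ such pieces.

Thus at least $(1-2\varepsilon)m$ pieces leave through the right side. Call them *forward*. Each has at least $(1-\varepsilon)\mu Rn$ vertices, so $m\le(1+C\varepsilon)N/(Rn)$.

*Most $\mathbf c_j$ are good.* Partition the plane into vertical slabs of width $(R+2)n$. The sequence $(\mathbf c_j)$ cannot jump over a slab. Select its first point in each slab that it visits. This selects at least $(1-\varepsilon)N/(Rn)$ distinct points.

Goodness events are independent in slabs that are $C$ apart. By (10) and a union bound over sequences, the probability that at least $\varepsilon m$ selected points fail to be good is at most
$$\sum_{m\ge N/(2Rn)}N\big(2L^{3-p\varepsilon/C}\big)^m\to0,$$
provided $p\varepsilon$ is large enough.

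Retain those $j$ for which pieces $j-1$ and $j$ are forward, and $\mathbf c_j$ is selected, good, and at least $10Rn$ from $U\cup V$. At least $(1-C\varepsilon)N/(Rn)$ pieces are retained, and they contain at least $(1-C\varepsilon)\mu N$ vertices. For each of them, $\mathbf c_j$ is an anchor for the index of $y_j$, with $z^\pm=y_{j\pm1}$. Tameness bounds the size of the piece by $2\mu Rn$. ∎

## 7. Proof of Theorem 3

Since $T/N\to\mu$, we may assume $0\le f\le1$. Put $f_i=f(X;\gamma_i,\gamma_{i+r})$ when this is defined, and $f_i=0$ otherwise. Write
$$f_i^m=\frac1m\sum_{j=i}^{i+m-1}f_j.$$
Shifting $i$ by $t$ changes $f_i^m$ by at most $t/m$.

Let $I$ be uniform on $\{0,\dots,\lfloor\mu N\rfloor\}$ and independent of $X$. Every sequence $(N,\lambda')\to(\infty,\lambda)$ has a subsequence along which $(f_{I+j})_{j\ge0}$ converges in law. The limit is stationary. By the ergodic theorem, its averages converge in $L^1$ to a random variable $\Theta$. So there is a function $\beta(m)\to0$ such that, along the subsequence,
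$$\limsup\frac1N\mathbb E\sum_{i=0}^T|f_i^m-f_i^{m'}|\le\beta(m)\qquad\text{for all }m'\ge m.\tag{13}$$

It suffices to show that all such $\Theta$ equal one and the same constant. Indeed, for fixed $m$ the difference between $\sum_if_i$ and $\sum_{0\le i\le\mu N}f_i^m$ is $o(N)$ in $L^1$. Letting $m\to\infty$ then gives the theorem, with $\theta_f=\mu\Theta$.

Suppose otherwise. Then there are two such subsequences, possibly equal, and numbers $\alpha<\alpha'$ and $\theta>0$ with
$$\mathbb P(\Theta<\alpha)\ge\theta,\qquad\mathbb P(\Theta'>\alpha')\ge\theta.$$
Put $\zeta=(\alpha'-\alpha)/4$. Choose $\varepsilon$ small compared with $\theta$. Then choose $p,L,\eta,n$, in this order, as in Sections 5 and 6. Set $m=\lfloor\eta n/2\rfloor$.

A *window* is a path with $m+r$ vertices. Its *average* is the mean of $f$ over its $m$ pairs of vertices that are $r$ steps apart. For a window in $\mathcal B_k$, the average depends only on the window and the configuration $\omega$ in $\mathcal B$. It does not depend on the orientation.

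Call $\omega$ *low* if it has a fast geodesic all of whose windows have average less than $\alpha+2\zeta$. Call it *high* if it has a fast geodesic all of whose windows have average greater than $\alpha+2\zeta=\alpha'-2\zeta$. By Lemma 13,
$$\nu(\text{low and high})\le0.02.\tag{14}$$
Using the first subsequence, we show that $\nu(\text{low})\ge0.9$ for large $n$. The same argument for $1-f$ and the second subsequence gives $\nu(\text{high})\ge0.9$. Together these contradict (14).

**Many places to plant.** By Lemma 9, choose $s$ so that the expected number of $(K,s)$-loose indices is eventually at most $\varepsilon N/(Rn)$. Next choose $m'\ge m$ so large that
$$2(s+K+2\mu Rn)<\zeta m'$$
and that eventually $\mathbb E\#\{i\le T:f_i^{m'}<\alpha\}\ge\theta N/3$. The latter is possible because $\mathbb P(\Theta<\alpha)\ge\theta$.

Call $\mathbf c\in\mathbb L$ *active* if it is an anchor for an index $i$ that is not loose, and $f_{i'}^{m'}<\alpha$ for some $i'\in[i,i+2\mu Rn]$. By Lemma 15, eventually
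$$\mathbb E\#\{\text{active }\mathbf c\}\ge\frac{c\,\theta N}{Rn}.\tag{15}$$

**Planting preserves the long average.** Let $\mathbf c$ be active, and let $\omega$ fit at $\mathbf c$. By Lemma 14(b), the old and new geodesics have the same values of $f$ from $\gamma_b$ onwards. By the choice of $m'$, in the new configuration every index $j$ of the fast segment $\sigma$ has $f_j^{m'}<\alpha+\zeta$.

If $\omega$ is not low, then $\sigma$ has a window of average at least $\alpha+2\zeta$. So $X^{\mathbf c,\omega}$ belongs to
$$\mathrm{Bad}_{\mathbf c}=\big\{\gamma\text{ has a window in }\mathbf c+\mathcal B\text{ whose first index }j\text{ has }f_j^m-f_j^{m'}\ge\zeta\big\}.$$

**Counting.** Suppose that $\nu(\text{low})<0.9$. Choose $m_0$ with $\nu(\#\omega\le m_0)\ge0.99$. For each active $\mathbf c$, the configurations $\omega$ that fit, are not low, and have at most $m_0$ points have $\nu$-measure at least $0.08$.

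On $\{\#\omega\le m_0\}$, the density of $\nu$ with respect to the Poisson law of intensity $\lambda'$ is at most $2e^{CL}$ once $\lambda'$ is close to $\lambda$. Summing over $\mathbf c$ and using (15) gives
$$\frac{c\,\theta N}{Rn}\le e^{CL}\sum_{\mathbf c}\mathbb P_{\lambda'}(\mathrm{Bad}_{\mathbf c}).$$

On $\mathrm{Bad}_{\mathbf c}$, the first $\lceil\zeta m/4\rceil$ indices of the window all have $f^m_j-f^{m'}_j\ge\zeta/2$. Their vertices lie in $\mathbf c+\mathcal B$, and each vertex lies in at most $CL^2$ such boxes. Therefore
$$\sum_{\mathbf c}\mathbf 1_{\mathrm{Bad}_{\mathbf c}}\le\frac{CL^2}{\zeta^2m}\sum_{j=0}^T|f_j^m-f_j^{m'}|.$$
The last two displays and (13) give
$$\theta\le\frac{Ce^{CL}RL^2}{\zeta^2\eta}\,\beta\big(\lfloor\eta n/2\rfloor\big).$$
The factor in front of $\beta$ does not depend on $n$, so this fails for large $n$. Hence $\nu(\text{low})\ge0.9$. This proves Theorem 3, and with it Theorem 1. ∎

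## References

- [A] K. Alexander, A note on some rates of convergence in first-passage percolation, *Ann. Appl. Probab.* 3 (1993).
- [B] E. Bates, Empirical measures, geodesic lengths, and a variational formula in first-passage percolation, *Mem. Amer. Math. Soc.* (2024).
- [BK] J. van den Berg, H. Kesten, Inequalities for the time constant in first-passage percolation, *Ann. Appl. Probab.* 3 (1993).
- [BSS] R. Basu, V. Sidoravicius, A. Sly, Rotationally invariant first passage percolation: concentration and scaling relations, arXiv:2312.14143.
- [CD] R. Cerf, B. Dembin, The time constant for Bernoulli percolation is Lipschitz continuous strictly above $p_c$, arXiv:2101.11858.
- [CNN] V. H. Can, S. Nakajima, V. Q. Nguyen, Lipschitz-continuity of time constant in generalized first-passage percolation, arXiv:2312.03550.
- [DG] K. Dubin, C. Gorski, Lipschitz continuity of the time constant for continuum percolation, arXiv:2605.31568.
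- [DGM] K. Dubin, C. Gorski, M. Michelen, The geometry of the giant component of random geometric graphs, arXiv:2606.01627.
- [dLV] L. de Lima, D. Valesin, Speed of convergence and moderate deviations of FPP on random geometric graphs, arXiv:2411.02046.
- [GM] E. Gwynne, J. Miller, Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$, *Invent. Math.* 223 (2021).
- [JRS] C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, Differentiability of the shape function in the planar corner growth model, arXiv:2611.33433.
- [LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
- [MSZ] J. Martin, A. Sly, L. Zhang, Convergence of the environment seen from geodesics in exponential last-passage percolation, arXiv:2106.05242.
- [NP] C. Newman, M. Piza, Divergence of shape fluctuations in two dimensions, *Ann. Probab.* 23 (1995).
- [O] OpenAI, Strict convexity and differentiability of the planar exponential first-passage limit shape, preprint (2026), github.com/openai/math.
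- [P] M. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.
- [SZ] J. M. Steele, Y. Zhang, Nondifferentiability of the time constants of first-passage percolation, *Ann. Probab.* 31 (2003).
- [T] M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, *Publ. Math. IHÉS* 81 (1995).
- [vdB] J. van den Berg, A note on disjoint-occurrence inequalities for marked Poisson point processes, *J. Appl. Probab.* 33 (1996).
- [YCG] C.-L. Yao, G. Chen, T.-D. Guo, Large deviations for the graph distance in supercritical continuum percolation, *J. Appl. Probab.* 48 (2011).
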